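# Dense graph limits under respondent-driven sampling without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya and Röllin identified the limit of a dense random graph whose vertex labels satisfy an ergodic theorem, provided the kernel is continuous almost everywhere. We replace continuity by a weaker condition. It is necessary and sufficient in two settings: almost sure convergence when the empirical measures converge weakly, and convergence in probability when the ergodic theorem holds in probability for all bounded measurable functions. If the latter holds almost surely, the condition remains sufficient, but we show that the exact class of admissible kernels is not Borel. For Markov chain and branching process sampling, no continuity is needed at all.

## 1. Introduction

In respondent-driven sampling (RDS), introduced by Heckathorn [11], each participant in a study is recruited by an earlier one. The sample is therefore dependent, and well-connected individuals are over-represented. Athreya and Röllin [2] described the effect on a dense network with kernel $\kappa$. They assumed that

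1. averages of every bounded measurable function over the sampled labels converge almost surely to its integral under a probability measure $\pi$;
2. $\kappa$ is continuous $(\pi\times\pi)$-almost everywhere.

They showed that the sampled graph then converges to $\kappa$ reweighted by $\pi$, and that the second assumption cannot simply be dropped.

The same continuity assumption appears in the ergodic theorem for $U$-statistics of Aaronson et al. [1], and in the work of Borgs et al. [5] on well-distributed deterministic labels. Dehling, Giraudo and Volný [7] gave a short proof of the ergodic theorem using only weak convergence of the empirical measures; see also Giraudo [10]. Results for discontinuous kernels have restricted the labels instead, to discrete or absolutely regular stationary sequences [1] or, for convergence in $L^1$, to stationary sequences with bounded pair densities [7].

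The purpose of this article is to determine what is really needed. For functions of one variable, de Bruijn and Post [6] showed that Riemann integrability is necessary for convergence along all uniformly distributed sequences. For kernels it is not. The reason is that $k$ labels determine $\binom k2$ values of $\kappa$, and it may be possible to disturb each value without being able to disturb many at once. Our condition says that a small perturbation of a large independent sample can change only a small proportion of these values. We also characterise the sampling procedures under which every kernel is admissible.

Sufficiency follows from a coupling. Most of the work lies in necessity, where we pass from convergence of two subgraph densities to an $L^2$ approximation of the kernel, and then use a duality theorem of Kellerer [15] to construct the labels.

We fix notation below. Section 2 contains the results, Section 3 the proofs, and Section 4 applications to the two sampling procedures of [2].

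### 1.1. Background on dense graphs

We refer to Lovász [16] for the general theory. All sets and functions are Borel. A *kernel* is a symmetric function $\kappa:[0,1]^2\to[0,1]$. We do not identify kernels that agree almost everywhere. We write $\mu(f)=\int f\,d\mu$, and $\mu^k$ for the $k$-fold product of $\mu$.

For finite graphs $F$ and $G$, let $t(F,G)$ be the proportion of injective maps $V(F)\to V(G)$ that are homomorphisms, or $0$ if there are no injective maps. If $F$ has vertices $1,\dots,v$ and $\mu$ is a finite measure on $[0,1]$, put
$$
t_\mu(F)=t_\mu(F,\kappa)=\int\prod_{\{i,j\}\in E(F)}\kappa(x_i,x_j)\,d\mu^v(x).
$$
For Lebesgue measure we write $t(F,\kappa)$. Given an enumeration $F_1,F_2,\dots$ of the finite graphs, the distance between two graphs or kernels is
$$
d_{\rm sub}(G,G')=\sum_{i\ge1}2^{-i}\,|t(F_i,G)-t(F_i,G')|.
$$
Let $\tau^{-1}$ be the generalised inverse of the distribution function of a probability measure $\pi$, and let $\kappa_{\tau^{-1}}(x,y)=\kappa(\tau^{-1}(x),\tau^{-1}(y))$. Then $t(F,\kappa_{\tau^{-1}})=t_\pi(F)$.

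## 2. Model and main results

Let $X^{(n)}=(X_{n,1},\dots,X_{n,n})$, $n\geq1$, be a triangular array of random labels in $[0,1]$, and let $\pi_n=\frac1n\sum_i\delta_{X_{n,i}}$. Given the labels, join each pair $i,j$ independently with probability $\kappa(X_{n,i},X_{n,j})$. Then add the edges of a referral graph $H_n$, which is arbitrary except that it has $o(n^2)$ edges almost surely. Call the result $G_n$.

A *test algebra* is an algebra $\mathcal A$ of subsets of $[0,1]$ that generates the Borel $\sigma$-field. We ask when
$$
\pi_n(A)\to\pi(A)\qquad\text{for each }A\in\mathcal A \tag{2.1}
$$
implies
$$
d_{\rm sub}(G_n,\kappa_{\tau^{-1}})\to0. \tag{2.2}
$$
When (2.1) is assumed almost surely, the null set may depend on $A$. Two test algebras are of particular interest.

* The algebra $\mathcal B$ of all Borel sets. Here (2.1), almost surely, is the first assumption of [2].
* The countable algebra $\mathcal I$ generated by the intervals $[0,a]$, where $a$ runs through a countable dense subset of $(0,1)$ containing no atom of $\pi$. Here (2.1) is weak convergence.

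*The oscillation of a kernel.* For $k\geq2$ and $x,y\in[0,1]^k$, let
$$
\rho_k(x,y)=\binom k2^{-1}\sum_{i<j}|\kappa(x_i,x_j)-\kappa(y_i,y_j)|.
$$
For a finite partition $\mathcal P$ of $[0,1]$ and $u\in[0,1]^k$, let $\mathcal P(u)$ be the product of the cells containing $u_1,\dots,u_k$. With $V\sim\pi^k$, define
$$
\omega_k(\mathcal P)=\mathbb E\sup_{x,y\in\mathcal P(V)}\rho_k(x,y),\qquad
\omega_k(\mathcal A)=\inf_{\mathcal P\subset\mathcal A}\omega_k(\mathcal P),\qquad
\omega(\mathcal A)=\lim_{k\to\infty}\omega_k(\mathcal A).
$$
Since $\rho_{k+1}$ is the average of $\rho_k$ over the $k$-subsets of coordinates, $\omega_k$ is non-increasing in $k$, and the limit exists. We call $\kappa$ **$\mathcal A$-robust** if $\omega(\mathcal A)=0$.

If $\kappa$ is continuous $\pi^2$-almost everywhere, then $\omega_2(\mathcal I)=0$ by dominated convergence. Since $\omega(\mathcal B)\le\omega(\mathcal I)\le\omega_2(\mathcal I)$, the next theorem contains Theorem 2.1 and Corollary 2.2 of [2].

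**Theorem 2.1.** *Let $\mathcal A$ be a test algebra. If (2.1) holds almost surely, then for every graph $F$,*
$$
\limsup_{n\to\infty}|t(F,G_n)-t(F,\kappa_{\tau^{-1}})|\le|E(F)|\,\omega(\mathcal A)\qquad\text{almost surely.}
$$
*In particular, (2.2) then holds almost surely if $\kappa$ is $\mathcal A$-robust. If $\kappa$ is $\mathcal A$-robust and (2.1) holds in probability, then (2.2) holds in probability.*

**Theorem 2.2.** *In each of the following cases there is an array with the stated properties for which $\liminf_n d_{\rm sub}(G_n,\kappa_{\tau^{-1}})>0$ almost surely.*

*(a) If $\mathcal A$ is a countable test algebra and $\kappa$ is not $\mathcal A$-robust, the array is deterministic and satisfies (2.1).*

*(b) If $\kappa$ is not $\mathcal B$-robust, every $X_{n,i}$ has law $\pi$, and (2.1) holds in probability for $\mathcal B$ and almost surely for $\mathcal I$.*

Together these give the following characterisation.

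**Corollary 2.3.** *Fix $\kappa$ and $\pi$.*

*(a) The limit (2.2) holds almost surely for every array with $\pi_n\to\pi$ weakly almost surely if and only if $\kappa$ is $\mathcal I$-robust.*

*(b) The limit (2.2) holds in probability for every array such that $\pi_n(f)\to\pi(f)$ in probability for each bounded $f$ if and only if $\kappa$ is $\mathcal B$-robust.*

One would expect (b) to remain true with "almost surely" in both places. The "if" part does, by Theorem 2.1. The "only if" part does not, and we now show that no comparably simple condition can replace robustness there.

A *tree* is a non-empty set $\mathcal T$ of finite sequences of natural numbers that is closed under taking initial segments. Write $u\preceq s$ if $u$ is an initial segment of $s$. Assign distinct primes $p_s$ to all finite sequences, put $m_s=\prod_{u\preceq s}p_u$, and define
$$
\kappa_{\mathcal T}(x,y)=\mathrm I\big[\,m_s(x-y)\in\mathbb Z\text{ for some }s\in\mathcal T\,\big].
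$$

**Theorem 2.4.** *Let $\pi$ be Lebesgue measure and $\kappa=\kappa_{\mathcal T}$.*

*(a) The kernel is $\mathcal B$-robust if and only if $\mathcal T$ is finite.*

*(b) The limit (2.2) holds almost surely for every array satisfying (2.1) almost surely for $\mathcal B$ if and only if $\mathcal T$ has no infinite branch.*

The map $(\mathcal T,x,y)\mapsto\kappa_{\mathcal T}(x,y)$ is Borel, but the trees without an infinite branch do not form a Borel set [14, Theorem 27.1]. So no condition on $\kappa$ that depends on $\mathcal T$ in a Borel way can characterise the property in (b). This excludes, for example, any condition built from integrals of $\kappa$ by countably many limits, suprema and infima.

### 2.1. Respondent-driven sampling with arbitrary kernels

We now fix the sampling procedure and let the kernel vary. In RDS the labels arrive one at a time, so that $X_{n,i}=X_i$ for a sequence adapted to a filtration $(\mathcal F_i)$. We take $\mathcal F_i$ to be trivial for $i\le0$. Given a reference probability measure $\nu$ and integers $m,C\geq1$, put
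$$
\theta_i(m,C)=\sup_B\big\{\mathbb P[X_i\in B\mid\mathcal F_{i-m}]-C\nu(B)\big\},\qquad
\bar\theta(m,C)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\theta_i(m,C),
$$
using regular conditional distributions.

**Theorem 2.5.** *(a) Let an array satisfy $\pi_n\to\pi$ weakly in probability. Then (2.2) holds in probability for every kernel if and only if*
$$
\mathbb E\,\pi_n^2(B_n)\to0\qquad\text{whenever }B_n\subset[0,1]^2\text{ and }\pi^2(B_n)\to0. \tag{2.3}
$$

*(b) Let $(X_i)$ be adapted and let $\kappa$ be any kernel. Almost surely on the event that $\inf_{m,C}\bar\theta(m,C)=0$ and $\pi_n$ converges weakly, (2.2) holds with $\pi=\lim\pi_n$.*

Condition (2.3) follows from the bounded pair densities assumed in [7]. Part (b) covers stationary absolutely regular sequences: with $\nu=\pi$, Birkhoff's theorem shows that $\mathbb E\,\bar\theta(m,1)$ is at most the $m$th mixing coefficient. However, part (b) requires neither stationarity nor mixing.

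### 2.2. Remarks

The following examples, with $\pi$ equal to Lebesgue measure, show that robustness is strictly weaker than continuity.

*Measurable features.* Let $\kappa(x,y)=\varphi(g(x),g(y))$, where $g$ is any Borel map into a separable metric space and $\varphi$ is continuous. Pulling back fine partitions under $g$ gives $\omega_2(\mathcal B)=0$. This includes block models with arbitrary Borel blocks, which may be nowhere continuous. Such kernels are closely related to the virtually continuous functions of [19].

*The limit in $k$ is needed.* Let $\Lambda\subset(0,1)$ be countable, dense and linearly independent over $\mathbb Q$, and let $\kappa(x,y)=\mathrm I[\,|x-y|\in\Lambda\,]$. By Steinhaus' theorem, $\kappa$ takes both values on every rectangle of positive measure, so $\omega_2(\mathcal B)=1$. On the other hand, two distinct points have at most two common neighbours. The Cauchy–Schwarz inequality then gives $t_\mu(K_2)^2\le3\sup_x\mu(\{x\})$ for probability measures $\mu$. Hence $\kappa$ is $\mathcal I$-robust, by Proposition 3.3 below.

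*The gain is not only a matter of null sets.* Let $C\subset[0,1]$ be a Cantor set of positive measure. List all pairs $(O_l,O_l')$ of rational open intervals meeting $C$, and choose gaps $I_l\subset O_l$ and $I_l'\subset O_l'$ of $C$, all distinct. Put $B_l=I_l\cup I_l'$, and let $\kappa$ be the indicator of $\bigcup_lB_l\times B_l$.

Every neighbourhood of a point of $C\times C$ contains an open rectangle on which $\kappa=1$ and another on which $\kappa=0$. So no modification of $\kappa$ on a null set is continuous almost everywhere. Yet if $\mu_n\to\pi$ weakly, the distribution functions converge uniformly, and therefore
$$
\limsup_n\sum_{l>L}\mu_n(B_l)^2\le\sup_{l>L}\pi(B_l)\to0\qquad(L\to\infty).
$$
The first $L$ blocks form an almost everywhere continuous kernel, so $t_{\mu_n}(F)\to t_\pi(F)$ for all $F$. By Proposition 3.3, $\kappa$ is $\mathcal I$-robust.

## 3. Proofs

We use McDiarmid's inequality [17]. If a function of independent variables changes by at most $c_i$ when the $i$th variable is changed, then it deviates from its mean by more than $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2/\sum c_i^2)$.

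Write $\mu_x$ for the empirical measure of $x\in[0,1]^n$. If $x\sim\mu^n$ and $F$ has $v$ vertices, the inequality gives
$$
\mathbb P\big[|\mu_x(A)-\mu(A)|>\varepsilon\big]\le2e^{-2n\varepsilon^2},\qquad
\mathbb P\big[|t_{\mu_x}(F)-t_\mu(F)|>\varepsilon+v^2/n\big]\le2e^{-2n\varepsilon^2/v^2}. \tag{3.1}
$$

### 3.1. Proof of Theorem 2.1

The first lemma is the concentration argument of [2]. It reduces all our questions to the behaviour of $t_{\pi_n}(F)$.

**Lemma 3.1.** *For every array and every $F$, we have $t(F,G_n)-t_{\pi_n}(F)\to0$ almost surely.*

*Proof.* Changing one edge changes $t(F,\cdot)$ by at most $v^2/(n(n-1))$, so $H_n$ may be ignored. Given the labels, the mean of $t(F,G_n)$ is then within $v^2/n$ of $t_{\pi_n}(F)$. By McDiarmid's inequality, a deviation of $\varepsilon$ from this mean has conditional probability at most $2\exp(-c\varepsilon^2n^2)$, where $c=c(F)>0$. Apply the Borel–Cantelli lemma. ∎

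**Lemma 3.2.** *For every probability measure $\mu$, every finite partition $\mathcal P$ and every $k\ge\max(2,v)$,*
$$
|t_\mu(F)-t_\pi(F)|\le|E(F)|\,\omega_k(\mathcal P)+k\sum_{P\in\mathcal P}|\mu(P)-\pi(P)|.
$$

*Proof.* Couple $Y\sim\mu^k$ and $V\sim\pi^k$ coordinatewise, so that $Y\in\mathcal P(V)$ except with probability at most $k\sum_P|\mu(P)-\pi(P)|$. Let $U(x)$ be the average of $\prod_{\{i,j\}\in E(F)}\kappa(x_{\phi(i)},x_{\phi(j)})$ over all injections $\phi:\{1,\dots,v\}\to\{1,\dots,k\}$. Then $\mathbb EU(Y)=t_\mu(F)$ and $\mathbb EU(V)=t_\pi(F)$. Moreover, $|U(Y)-U(V)|\le\min\{1,|E(F)|\,\rho_k(Y,V)\}$. Take expectations. ∎

*Proof of Theorem 2.1.* Given $\varepsilon>0$, choose $k\geq\max(2,v)$ and $\mathcal P\subset\mathcal A$ with $\omega_k(\mathcal P)\le\omega(\mathcal A)+\varepsilon$. Apply Lemma 3.2 with $\mu=\pi_n$. Its last term tends to zero in whichever sense (2.1) holds. Lemma 3.1 completes the proof. ∎

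### 3.2. Proof of Theorem 2.2

For finite measures, we say that $\mu_n\to\mu$ *on $\mathcal A$* if $\mu_n(A)\to\mu(A)$ for all $A\in\mathcal A$. The key step is the following converse to Lemma 3.2.

**Proposition 3.3.** *Let $\mathcal A$ be a countable test algebra. Suppose that, whenever probability measures $\mu_n$ converge to $\pi$ on $\mathcal A$, we have $t_{\mu_n}(F)\to t_\pi(F)$ both for the single edge and for the path with two edges. Then $\kappa$ is $\mathcal A$-robust.*

*Proof.* By homogeneity, the hypothesis also applies to finite measures converging to $\pi$ on $\mathcal A$. For finite signed measures, write
$$
K\alpha(x)=\int\kappa(x,y)\,\alpha(dy),\qquad\langle\alpha,\beta\rangle=\beta(K\alpha),\qquad h=K\pi .
$$
Fix finite partitions $\mathcal P_1,\mathcal P_2,\ldots\subset\mathcal A$, each refining the previous one, such that every $A\in\mathcal A$ is a union of cells of some $\mathcal P_m$.

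*Step 1: convergence of bipartite densities.* Call a sequence of finite measures $\alpha_n$ *admissible* with limit $\alpha$ if $\alpha_n\to\alpha$ on $\mathcal A$ and $\alpha\le C\pi$ for some constant $C$. We claim that any two admissible sequences satisfy
$$
\langle\alpha_n,\alpha_n'\rangle\to\langle\alpha,\alpha'\rangle. \tag{3.2}
$$

Put $\sigma_n=\alpha_n-\alpha$. For $0\le s\le1/C$, the measures $\pi+s\sigma_n$ are non-negative and converge to $\pi$ on $\mathcal A$. By hypothesis, the polynomials
$$
\langle\pi+s\sigma_n,\pi+s\sigma_n\rangle\qquad\text{and}\qquad\int(h+sK\sigma_n)^2\,d(\pi+s\sigma_n)
$$
converge to their constant terms on this interval. Their degrees are at most three, so all other coefficients tend to zero. In particular,
$$
\sigma_n(h)\to0,\qquad\langle\sigma_n,\sigma_n\rangle\to0,\qquad\pi\big((K\sigma_n)^2\big)+2\langle h\sigma_n,\sigma_n\rangle\to0. \tag{3.3}
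$$

Sums of admissible sequences are admissible. Polarising the second limit therefore gives $\langle\sigma_n,\sigma_n'\rangle\to0$ for any two admissible sequences. For $A\in\mathcal A$, the restrictions of $\alpha_n$ to $A$ are admissible, and the first limit applied to them shows that $h\alpha_n$ is admissible with limit $h\alpha$. Hence $\langle h\sigma_n,\sigma_n\rangle\to0$, and the third limit gives $K\sigma_n\to0$ in $L^2(\pi)$. Now (3.2) follows from
$$
\langle\alpha_n,\alpha_n'\rangle-\langle\alpha,\alpha'\rangle=\langle\sigma_n,\sigma_n'\rangle+\alpha'(K\sigma_n)+\alpha(K\sigma_n').
$$

In Steps 2–4, $\mu_n$ is any sequence of finitely supported probability measures converging to $\pi$ on $\mathcal A$.

*Step 2: Rademacher averages are small.* Let $\mu$ be a finitely supported probability measure. Take $Y_1,\dots,Y_m$ with law $\mu$ and uniform signs $\xi_1,\dots,\xi_m$, all independent. Put
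$$
S(x)=\frac1m\sum_{j=1}^m\xi_j\kappa(x,Y_j).
$$
For $x$ in the support of $\mu$, let $S^*(x)$ be the maximum of $S$ over the support points in the $\mathcal P_m$-cell of $x$. Define $R_m(\mu)=\mathbb E\,\mu(S^*)$.

Let $n_m\to\infty$, and carry out this construction with $\mu=\mu_{n_m}$ for each $m$. Let $\alpha_m$ be obtained from $\mu_{n_m}$ by moving the mass of each cell to a point at which the maximum is attained. Let $\beta_m^\pm=\frac1m\sum_j\mathrm I[\xi_j=\pm1]\,\delta_{Y_j}$.

The measures $\alpha_m$ and $\mu_{n_m}$ agree on $\mathcal P_m$, so $\alpha_m\to\pi$ on $\mathcal A$. By McDiarmid's inequality and the Borel–Cantelli lemma, almost surely $\beta_m^\pm\to\pi/2$ on the countable algebra $\mathcal A$. Applying (3.2) to each such realisation,
$$
\mu_{n_m}(S^*)=\langle\alpha_m,\beta_m^+\rangle-\langle\alpha_m,\beta_m^-\rangle\to0 .
$$
Bounded convergence gives $R_m(\mu_{n_m})\to0$. Since $(n_m)$ was arbitrary, for every $\varepsilon>0$ there is an $m$ such that
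$$
R_m(\mu_n)\le\varepsilon\qquad\text{for all large }n. \tag{3.4}
$$

*Step 3: approximation by boundedly many blocks.* The use of Rademacher averages here is in the spirit of the theory of Glivenko–Cantelli classes [18]. Let $\varepsilon=1/q$ for an integer $q$, and fix $m$ and $n$ as in (3.4). The kernel $\tilde\kappa=\varepsilon\lfloor\kappa/\varepsilon\rfloor$ takes at most $q+1$ values.

Let $X\sim\mu_n$ be independent of the $Y_j$ and $\xi_j$, and write $\mathbb E_X$ for expectation over $X$ alone. Put $Z_j=\tilde\kappa(X,Y_j)$. For fixed $Y_1,\dots,Y_m$, let $\mathcal G_j$ be generated by the $\mathcal P_m$-cell of $X$ and by $Z_1,\dots,Z_j$. Set
$$
\Delta_j=Z_j-\mathbb E_X[Z_j\mid\mathcal G_{j-1}],\qquad M=\prod_{j=1}^m(1+\xi_j\Delta_j).
$$
For each choice of signs, $M\ge0$ and $\mathbb E_X[M\mid\mathcal G_0]=1$. Since $S^*(X)$ is $\mathcal G_0$-measurable,
$$
\mathbb E_X\Big[M\cdot\frac1m\sum_j\xi_jZ_j\Big]\le\mu_n(S^*)+\varepsilon .
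$$
The average of $M\xi_j$ over the signs is $\Delta_j$, and $\mathbb E_X[\Delta_jZ_j]=\mathbb E_X\Delta_j^2$. Taking full expectations therefore gives $\frac1m\sum_j\mathbb E\Delta_j^2\le2\varepsilon$. So there are $j$ and values $y_1,\dots,y_{j-1}$ of $Y_1,\dots,Y_{j-1}$ given which $\Delta_j^2$ has mean at most $2\varepsilon$.

Let $\mathcal Q_n$ be the partition generated by $\mathcal P_m$ and the functions $\tilde\kappa(\cdot,y_i)$, $i<j$. It has at most $L=|\mathcal P_m|(q+1)^m$ cells, and $L$ does not depend on $n$. In $L^2(\mu_n^2)$, let $\Pi_1$ and $\Pi_2$ be the orthogonal projections that average over $\mathcal Q_n$ in the first and second variable. We have shown that $\|\tilde\kappa-\Pi_1\tilde\kappa\|^2\le2\varepsilon$, whence $\|\kappa-\Pi_1\kappa\|\le3\sqrt\varepsilon$. By symmetry the same bound holds for $\Pi_2$, so $\|\kappa-\Pi_1\Pi_2\kappa\|\le6\sqrt\varepsilon$.

Let $\mu_{n,1},\dots,\mu_{n,L}$ be the restrictions of $\mu_n$ to the cells of $\mathcal Q_n$, some possibly zero. With $0/0=0$, Pythagoras' theorem gives
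$$
\mu_n^2(\kappa^2)\le36\varepsilon+\sum_{a,b\le L}\frac{\langle\mu_{n,a},\mu_{n,b}\rangle^2}{\mu_{n,a}(1)\,\mu_{n,b}(1)}. \tag{3.5}
$$

*Step 4: approximation by fixed step functions.* Pass to a subsequence along which $\mu_n^2(\kappa^2)$ tends to its upper limit and $\mu_{n,a}(A)$ converges for all $a\le L$ and $A\in\mathcal A$. The limiting set functions are additive and bounded by $\pi$ on $\mathcal A$. They therefore extend to measures $\nu_a$ with $\sum_a\nu_a=\pi$.

By (3.2) and the Cauchy–Schwarz inequality, the $(a,b)$ term of (3.5) converges to a limit that is at most $(\nu_a\times\nu_b)(\kappa^2)$. If $\nu_a$ or $\nu_b$ vanishes, this holds because the term is at most $\mu_{n,a}(1)\mu_{n,b}(1)$. Summing and letting $\varepsilon\to0$, we obtain for the original sequence
$$
\limsup_n\mu_n^2(\kappa^2)\le\pi^2(\kappa^2).
$$

Let $s_l$ be the conditional expectation of $\kappa$ under $\pi^2$ given $\mathcal P_l\times\mathcal P_l$, taken to be zero on null cells. By (3.2), $\mu_n^2(\kappa s_l)\to\pi^2(\kappa s_l)$, and clearly $\mu_n^2(s_l^2)\to\pi^2(s_l^2)$. Hence
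$$
\limsup_n\mu_n^2\big((\kappa-s_l)^2\big)\le\pi^2\big((\kappa-s_l)^2\big), \tag{3.6}
$$
and the right-hand side tends to zero as $l\to\infty$ by martingale convergence.

*Step 5: conclusion.* Let $V_1,V_2,\dots$ be independent with law $\pi$. Fix a realisation whose empirical measures converge to $\pi$ on $\mathcal A$; almost every realisation does. For each $m$, choose any $x^{(m)},y^{(m)}\in\mathcal P_m(V_1,\dots,V_m)$. Their empirical measures also converge to $\pi$ on $\mathcal A$. For $l\le m$ we have $s_l(x_i^{(m)},x_j^{(m)})=s_l(y_i^{(m)},y_j^{(m)})$, and so
$$
\rho_m(x^{(m)},y^{(m)})\le\frac m{m-1}\Big(\mu_{x^{(m)}}^2(|\kappa-s_l|)+\mu_{y^{(m)}}^2(|\kappa-s_l|)\Big).
$$
By (3.6), the left-hand side tends to zero. The choices were arbitrary, so the supremum in the definition of $\omega_m(\mathcal P_m)$ tends to zero almost surely. Bounded convergence gives $\omega(\mathcal A)=0$. ∎

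*Proof of Theorem 2.2.* Call a pair $(F,\varepsilon)$, with $\varepsilon>0$ rational, a *witness* for $\mathcal A$ if there are probability measures $\mu_l\to\pi$ on $\mathcal A$ with $|t_{\mu_l}(F)-t_\pi(F)|\ge\varepsilon$ for all $l$. By Proposition 3.3, a countable test algebra with $\omega(\mathcal A)>0$ has a witness.

(a) Take a witness and draw row $n$ from $\mu_n^n$. By (3.1), almost surely $\pi_n\to\pi$ on $\mathcal A$ and $t_{\pi_n}(F)-t_{\mu_n}(F)\to0$. Fix one such realisation and apply Lemma 3.1.

(b) Every countable test algebra has $\omega(\mathcal A)\geq\omega(\mathcal B)>0$, and hence has a witness. In fact, one pair $(F,\varepsilon)$ is a witness for all of them. Otherwise, choose for each of the countably many pairs an algebra for which it is not a witness. The algebra generated by all these would be countable and have no witness.

Enumerate $\mathcal I$ as $I_1,I_2,\dots$, and define
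$$
D_n=\Big\{x\in[0,1]^n:\ |t_{\mu_x}(F)-t_\pi(F)|\ge\varepsilon/2,\ \ \max_{j\le n}|\mu_x(I_j)-\pi(I_j)|\le2n^{-1/4}\Big\}.
$$
By (3.1), there is a summable sequence $\eta_n>0$ such that $\mu^n(D_n)\ge1-\eta_n$ for every probability measure $\mu$ with $|t_\mu(F)-t_\pi(F)|\geq\varepsilon$ and $\max_{j\le n}|\mu(I_j)-\pi(I_j)|\le n^{-1/4}$.

Kellerer's duality theorem [15, Theorem 2.14] states that, for bounded Borel $c$ on $[0,1]^n$,
$$
\sup_\gamma\gamma(c)=\inf\Big\{\sum_{i=1}^n\pi(f_i):\ c(x)\le\sum_{i=1}^nf_i(x_i)\text{ for all }x\Big\}.
$$
Here $\gamma$ ranges over the probability measures with all $n$ marginals equal to $\pi$, and the $f_i$ are integrable Borel functions. The constraint forces each $f_i$ to be bounded below, so by truncation we may take them to be bounded.

Let $f_1,\dots,f_n$ be bounded and satisfy the constraint for $c=\mathrm I_{D_n}$. Let $\mathcal A$ be generated by $\mathcal I$ and the sets $\{f_i\le r\}$, $r\in\mathbb Q$. Let $\mu_l$ be a sequence showing that $(F,\varepsilon)$ is a witness for $\mathcal A$. Each $f_i$ is a uniform limit of $\mathcal A$-simple functions, so
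$$
\sum_i\pi(f_i)=\lim_{l\to\infty}\sum_i\mu_l(f_i)\ge\liminf_{l\to\infty}\mu_l^n(D_n)\ge1-\eta_n .
$$
Hence there is a $\gamma_n$ with all marginals $\pi$ and $\gamma_n(D_n)\ge1-2\eta_n$.

Let $X^{(n)}\sim\gamma_n$. Almost surely $X^{(n)}\in D_n$ for all large $n$. Thus $\pi_n\to\pi$ on $\mathcal I$ almost surely, and the lower bound on $d_{\rm sub}$ follows from Lemma 3.1. Finally, $\mathbb E|\pi_n(f)-\pi_n(g)|\le\pi(|f-g|)$, because every label has law $\pi$. Approximating a bounded $f$ in $L^1(\pi)$ by continuous functions $g$ shows that $\pi_n(f)\to\pi(f)$ in probability. ∎

### 3.3. Proof of Theorem 2.4

In this subsection $\pi$ is Lebesgue measure, and labels are regarded as elements of $\mathbb R/\mathbb Z$. The two cases of part (b) correspond to Jessen's theorem [13] and Rudin's counterexample [20] on Riemann sums. The next lemma is a version of Rudin's phenomenon for arbitrary random arrays.

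For a set $S$ of primes, let $\Gamma(S)$ be the subgroup generated by $\{1/p:p\in S\}$. It is the direct sum of the corresponding cyclic groups. Let $S_0,S_1,S_2,\dots$ be disjoint, possibly empty, sets of primes, with $S_0$ finite. Call a coset of $\Gamma(S_0)$ a *point*, and for $j\geq1$ call a coset of $\Gamma(S_0\cup S_j)$ a *line of direction $j$*. Let $a_n$ and $b_{n,j}$ be the largest $\pi_n$-mass of a point and of a line of direction $j$, respectively.

**Lemma 3.4.** *If (2.1) holds almost surely for $\mathcal B$, then almost surely $a_n\to0$ and*
$$
\lim_{J\to\infty}\limsup_{n\to\infty}\sup_{j\ge J}b_{n,j}=0 .
$$

*Proof.* The first assertion follows from weak convergence, since $\Gamma(S_0)$ is finite. Suppose that the second fails. Then there are $c>0$ and an event $\Omega_0$ of positive probability on which $a_n\to0$ and $b_{n,j}>c$ for pairs $(n,j)$ with both entries arbitrarily large. Fix an integer $r\geq1$ and put $\delta=2^{-r}c/16$.

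For $N\ge1$, let $Q$ be the product of the primes up to $N$. Every $x\in\mathbb R/\mathbb Z$ can be written uniquely as
$$
x=u+\sum_{p\le N}x_p/p,\qquad u\in[0,1/Q),\quad x_p\in\mathbb Z/p\mathbb Z .
$$
Put $x_{(j)}=(x_p:p\in S_j,\ p\le N)$. Using auxiliary randomness, assign an independent fair bit $\chi_j(z)$ to each $j\le N$ and each possible value $z$ of $x_{(j)}$. Define
$$
\chi(x)=(\chi_j(x_{(j)}))_{j\le N}\in\{0,1\}^N .
$$
Mark each vertex of this cube independently with probability $\delta$, and let $A_N$ be the set of $x$ for which $\chi(x)$ is marked. Then $\pi(A_N)$ has mean $\delta$.

Fix an outcome in $\Omega_0$ and an integer $J$. Choose distinct directions $j_1,\dots,j_J$, times $n_i\ge r$ with $a_{n_i}\le c/8$, and lines $\ell_i$ of direction $j_i$ with $\pi_{n_i}(\ell_i)>c$. For large $N$, the finitely many labels of row $n_i$ on $\ell_i$ differ only in the coordinates $x_p$ with $p\in S_0\cup S_{j_i}$ and $p\le N$. So $\chi$ maps them into a single edge of the cube in direction $j_i$. Two of them have the same $x_{(j_i)}$ only if they belong to the same point.

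The mass of the labels on $\ell_i$ that receive the bit $1$ from $\chi_{j_i}$ therefore has mean $\pi_{n_i}(\ell_i)/2$ and variance at most $a_{n_i}\pi_{n_i}(\ell_i)/4$. By Chebyshev's inequality, with probability at least $1/2$ both ends of the edge receive mass at least $c/4$. In that case call the edge *split*. These events are independent for different $i$.

Edges of the cube in distinct directions form no cycle, so $g$ split edges have at least $g$ distinct ends. The probability that no end of a split edge is marked is thus at most $(1-\delta/2)^J$. Since $J$ was arbitrary, for every outcome in $\Omega_0$ the auxiliary probability that $\sup_{n\ge r}\pi_n(A_N)\ge c/4$ tends to $1$ as $N\to\infty$.

By bounded convergence, Fubini's theorem and Markov's inequality, some realisation $A^{(r)}$ of some $A_N$ satisfies
$$
\pi(A^{(r)})\le2\delta,\qquad\mathbb P\Big[\sup_{n\ge r}\pi_n(A^{(r)})\ge c/4\Big]\ge\mathbb P[\Omega_0]/2 .
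$$
The deterministic set $A=\bigcup_rA^{(r)}$ has $\pi(A)\le c/8$, while $\limsup_n\pi_n(A)\ge c/4$ with positive probability. This contradicts (2.1). ∎

*Proof of Theorem 2.4.* If $\mathcal T$ is finite, then $\kappa_{\mathcal T}$ is continuous almost everywhere and hence robust.

Suppose that $\mathcal T$ contains distinct elements $s_1,s_2,\dots$. Let $U$ be uniform, and let $\mu_n$ be the uniform distribution on the coset $U+m_{s_n}^{-1}\mathbb Z$. Given $U$, draw row $n$ from $\mu_n^n$. Then $G_n$ is complete, whereas $\kappa_{\mathcal T}=0$ almost everywhere, so (2.2) fails. By (3.1), $\pi_n(A)-\mu_n(A)\to0$ almost surely for each $A$.

The Riemann sums $\mu_n(A)$ converge to $\pi(A)$ in $L^2$, as one sees from the Fourier series of $\mathrm I_A$. So (2.1) holds in probability for $\mathcal B$, and Theorem 2.1 shows that $\kappa_{\mathcal T}$ is not $\mathcal B$-robust. This proves (a). If the $s_n$ run along an infinite branch, then $m_{s_n}$ divides $m_{s_{n+1}}$. In that case $\mu_n(A)$ is a reverse martingale and converges almost surely, which is Jessen's theorem. This proves the "only if" part of (b).

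For the converse, assume that $\mathcal T$ has no infinite branch and that (2.1) holds almost surely for $\mathcal B$. For $s\in\mathcal T$, let
$$
E_s=\{(x,y):m_u(x-y)\in\mathbb Z\text{ for some }u\in\mathcal T\text{ with }u\succeq s\}.
$$
Call $s$ *good* if $\pi_n^2(E_s)\to0$ almost surely. We show that $s$ is good if all its children $c_1,c_2,\dots$ are good. It then follows that the root is good, since otherwise we could construct an infinite branch. Goodness of the root means that $t_{\pi_n}(K_2)\to0$, which gives (2.2) by Lemma 3.1.

Take $S_0=\{p_u:u\preceq s\}$ and $S_j=\{p_u:u\in\mathcal T,\ u\succeq c_j\}$. If there is no $j$th child, let $S_j$ and $E_{c_j}$ be empty. Let $C_J$ be the set of pairs lying on a common line of direction at least $J$. Then
$$
\pi_n^2(E_s)\le a_n+\sum_{j<J}\pi_n^2(E_{c_j})+\pi_n^2(C_J). \tag{3.7}
$$

Write $b=\sup_{j\ge J}b_{n,j}\geq a_n$ and $N(x)=\{z:(x,z)\in C_J\}$. Suppose that $x$ and $y$ lie in different points and that $z\in N(x)\cap N(y)$. Modulo $\Gamma(S_0)$, the difference $x-y$ then has one or two non-zero components in $\bigoplus_{j\geq J}\Gamma(S_j)$. If it has one, $z$ lies on the line through $x$ and $y$. If it has two, $z$ lies in one of two points determined by $x$ and $y$. In both cases $\pi_n(N(x)\cap N(y))\le2b$. By the Cauchy–Schwarz inequality,
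$$
\pi_n^2(C_J)^2\le\int\pi_n(N(x)\cap N(y))\,d\pi_n^2(x,y)\le2b+a_n\le3b .
$$
Let $n\to\infty$ and then $J\to\infty$ in (3.7). Lemma 3.4 shows that $s$ is good. ∎

### 3.4. Proof of Theorem 2.5

Let $\nu$ be a probability measure. By the theorems of Lusin and Tietze, there are continuous kernels $\kappa_l$ and symmetric open sets $O_l$ such that $\nu^2(O_l)\le1/l$ and $\kappa=\kappa_l$ outside $O_l$. Then
$$
|t_{\pi_n}(F,\kappa)-t_\pi(F,\kappa)|\le|t_{\pi_n}(F,\kappa_l)-t_\pi(F,\kappa_l)|+|E(F)|\big(\pi_n^2(O_l)+\pi^2(O_l)\big). \tag{3.8}
$$
The first term on the right tends to zero when $\pi_n\to\pi$ weakly.

(a) Take $\nu=\pi$. By a diagonal argument, (2.3) implies $\lim_l\limsup_n\mathbb E\pi_n^2(O_l)=0$. So (3.8) and Lemma 3.1 give (2.2) in probability.

Conversely, suppose that $\pi^2(B_n)\to0$ but $\mathbb E\pi_n^2(B_n)\ge\varepsilon>0$ along a subsequence. Thin the subsequence so that the union $B$ of these sets and their transposes has $\pi^2(B)\le\varepsilon/2$. Since $\mathbb E\pi_n^2(B)\geq\varepsilon$ infinitely often, the edge density for the kernel $\mathrm I_B$ does not converge to $\pi^2(B)$ in probability.

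(b) Take $\nu$ to be the reference measure. Since $O_l$ is open, weak convergence gives $\pi^2(O_l)\le\liminf_n\pi_n^2(O_l)$. By (3.8), it suffices to show that $\lim_l\limsup_n\pi_n^2(O_l)=0$ almost surely on the event in the theorem.

Let $f_i:[0,1]\to[0,1]$ be $\mathcal F_{i-m}$-measurable random functions. Integrating over level sets gives
$$
\mathbb E[f_i(X_i)\mid\mathcal F_{i-m}]\le C\nu(f_i)+\theta_i(m,C).
$$
The strong law for bounded martingale differences, applied in each residue class modulo $m$, then yields
$$
\limsup_n\frac1n\sum_{i\le n}f_i(X_i)\le C\limsup_n\frac1n\sum_{i\le n}\nu(f_i)+\bar\theta(m,C)\qquad\text{almost surely.} \tag{3.9}
$$

Put $g(x)=\nu\{y:(x,y)\in O_l\}$. Applying (3.9) to $f_i=g$, with parameters $m',C'$, gives
$$
\limsup_n\pi_n(g)\le C'/l+\bar\theta(m',C').
$$
Next take $f_j(y)=\frac1j\sum_{i\le j-m}\mathrm I_{O_l}(X_i,y)$. Then $\nu(f_j)\le\pi_j(g)$, and by symmetry of $O_l$,
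$$
\pi_n^2(O_l)\le\frac2n\sum_{j\le n}f_j(X_j)+\frac{2m}n .
$$
A second application of (3.9) shows that, almost surely for all $l,m,C,m',C'$,
$$
\limsup_n\pi_n^2(O_l)\le2C\big(C'/l+\bar\theta(m',C')\big)+2\bar\theta(m,C).
$$
Let $l\to\infty$, then take the infimum over $(m',C')$, and finally over $(m,C)$. ∎

## 4. Applications

We return to the two sampling procedures of [2], in which referrals are themselves governed by $\kappa$. Let $\deg(x)=\int_0^1\kappa(x,y)\,dy$. The kernel is *connected* if $\int_A\int_{A^c}\kappa>0$ whenever $A$ has Lebesgue measure strictly between $0$ and $1$. Throughout, the reference measure $\nu$ is Lebesgue measure.

### 4.1. One-referral Markov chain sampling

Here a respondent with label $x$ makes one referral, whose label has density $\kappa(x,\cdot)/\deg(x)$.

**Proposition 4.1.** *Let $\kappa$ be connected, with $\deg(x)>0$ for all $x$. For every starting label, (2.2) holds almost surely, with $\pi(dx)$ proportional to $\deg(x)\,dx$.*

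*Proof.* By [2, Proposition 4.1], for each bounded $f$ and almost every starting label, $\pi_n(f)\to\pi(f)$ almost surely. Since $X_2$ has a density, this holds for every starting label. For $i\geq2$ we have $\theta_i(1,C)\le\mathrm I[\deg(X_{i-1})<1/C]$. Hence $\bar\theta(1,C)\le\pi(\deg<1/C)$, which tends to zero as $C\to\infty$. Apply Theorem 2.5(b). ∎

For stationary aperiodic chains, this also follows from the absolutely regular case of [1].

### 4.2. The Poisson branching process model

Now each respondent stays active for a standard exponential time. While active, a respondent with label $x$ recruits labels in $dy$ at rate $\lambda\kappa(x,y)\,dy$. Let $X_1=x,X_2,\dots$ be the labels in order of recruitment. The treatment in [2], based on [12], requires $\inf\kappa>0$ as well as continuity. We remove both assumptions.

Write $Kf(x)=\int_0^1\kappa(x,y)f(y)\,dy$, and let $(\cdot,\cdot)$ be the inner product of $L^2[0,1]$. The operator $K$ is compact and self-adjoint. If $\kappa$ is connected, its norm $r$ is a simple eigenvalue, with a unit eigenfunction $\psi$ that is positive almost everywhere [4, Lemma 5.15]. We use the bounded version $\psi=K\psi/r$.

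**Proposition 4.2.** *Let $\kappa$ be connected and $\lambda r>1$. If $\deg(x)>0$, then with positive probability infinitely many respondents are recruited. Almost surely on that event, (2.2) holds with $\pi(dy)$ proportional to $\psi(y)\,dy$.*

*Proof.* The law of large numbers for the labels is of a standard type (see [3] for general results), and we give a direct second moment argument. Let $Z_t$ and $T_t$ be the counting measures of the respondents active at time $t$ and of those recruited by time $t$. Both are dominated by a Yule process. Put $\alpha=\lambda r-1$ and $M_t=e^{t(\lambda K-1)}$. Then $\mathbb EZ_t(f)=M_tf(x)$ and $M_t\psi=e^{\alpha t}\psi$.

*Growth.* For bounded $g$ orthogonal to $\psi$, write
$$
M_tg=e^{-t}\Big(g+\lambda K\int_0^te^{s\lambda K}g\,ds\Big).
$$
The spectral gap and the bound $\|Kf\|_\infty\le\|f\|_2$ give $\|M_tg\|_\infty=O(e^{\beta t})$ for some $\beta\in(\alpha/2,\alpha)$. Splitting the constant function into a multiple of $\psi$ and such a $g$, we get $\mathbb EZ_t(1)=O(e^{\alpha t})$.

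For bounded $f$, the process $s\mapsto Z_s(M_{t-s}f)$ is a martingale on $[0,t]$. Its jumps occur at rate at most $(1+\lambda)Z_s(1)$ and have size at most $\|M_{t-s}f\|_\infty$. Therefore
$$
\operatorname{Var}Z_t(f)\le(1+\lambda)\int_0^t\mathbb EZ_s(1)\,\|M_{t-s}f\|_\infty^2\,ds .
$$
It follows that $\mathbb EZ_t(g)^2=O(e^{2\beta t})$, and that the martingale $e^{-\alpha t}Z_t(\psi)$ is bounded in $L^2$. Its limit $W$ has mean $\psi(x)$.

Fix $\gamma\in(\beta,\alpha)$. Then $\int_0^\infty e^{-\gamma s}|Z_s(g)|\,ds$ has finite mean, so $\int_0^tZ_s(g)\,ds=O(e^{\gamma t})$ almost surely. The martingale $T_t(f)-\lambda\int_0^tZ_s(Kf)\,ds$ has second moment $O(e^{\alpha t})$. By Doob's inequality and the Borel–Cantelli lemma, it too is $O(e^{\gamma t})$ almost surely. Writing $Kf=r(f,\psi)\psi+g$ with $g$ orthogonal to $\psi$, we obtain
$$
e^{-\alpha t}T_t(f)\to\frac{\lambda r}{\alpha}(f,\psi)\,W\qquad\text{almost surely.} \tag{4.1}
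$$
Thus $\pi_n\to\pi$ weakly, almost surely on $\{W>0\}$.

*Survival.* Let $u(x)=\mathbb P_x[W>0]$, and let $v(x)\geq u(x)$ be the probability of infinitely many recruits. Each of these two events occurs exactly when it occurs for one of the finitely many direct recruits of the first respondent. Conditioning on that respondent's active time gives $1-u=1/(1+\lambda Ku)$, that is, $\lambda Ku=u/(1-u)$. The same equation holds for $v$. Since $(v,Ku)=(u,Kv)$,
$$
\int_0^1uv\Big(\frac1{1-v}-\frac1{1-u}\Big)\,dx=0 .
$$
We have $u>0$ almost everywhere, because $\mathbb E_xW=\psi(x)$. Hence $u=v$ almost everywhere, and then everywhere by the two equations. So $\{W>0\}$ coincides almost surely with the event of infinitely many recruits. Moreover, $u(x)>0$ whenever $\deg(x)>0$.

*Convergence of the graph.* Let $\mathcal F_{i-1}$ be the history before the time $t_i$ of the $i$th recruitment, together with $t_i$ itself. If the process dies out, continue the sequence with independent uniform labels. Given $\mathcal F_{i-1}$, a recruited label $X_i$ has a density bounded by $Z_{t_i-}(1)/Z_{t_i-}(\deg)$. Since $r\psi\le\|\psi\|_\infty\deg$, this bound is at most
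$$
\frac{\|\psi\|_\infty\,T_{t_i-}(1)}{r\,Z_{t_i-}(\psi)},
$$
which converges to a finite constant on $\{W>0\}$ by (4.1). On that event, $\bar\theta(1,C)=0$ for large $C$, and Theorem 2.5(b) applies. ∎
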